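\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\sVec}{sVec}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
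\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\OB}{\mathcal{OB}}

\title{The Failure of Amalgamation for Interpolation Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We embed Deligne's category $\Rep(GL_r)$ as a tensor subcategory of two finitely generated pre-Tannakian categories which cannot be glued along it inside any tensor category. We also show that every complex pre-Tannakian category of superexponential growth receives a tensor functor from a tensor subcategory which does not extend to the ambient category, however the target is enlarged. The examples interpolate finite sets of points in projective space in such a way that the points become Zariski dense. They contain symmetric powers of complex degree which have finite length and realize a parabolic subalgebra of the interpolating Schur algebra.
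\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}\label{SS:Overview}

We work over $\CC$. By a theorem of Deligne~\cite{Del02}, a pre-Tannakian category of moderate growth is a category of representations of a supergroup. The interpolation categories $\Rep(\fS_t)$ and $\Rep(GL_r)$ of~\cite{Del07} grow faster, as do the categories which Harman and Snowden attach to oligomorphic groups~\cite{HS}. A basic problem is to decide how much of group theory survives for such categories. Much of it does. A recent example is the algebra $\bS(n,t)$ of Day and Kujawa~\cite{DK}, which interpolates the Schur algebra $S(n,d)$ in the degree $d$. They propose that the rank $n$ can be interpolated as well.

This paper concerns the analogue of the fiber product. Let $G_1\to G\leftarrow G_2$ be surjective homomorphisms of affine group schemes. Then $\Rep(G)$ is a tensor subcategory of both $\Rep(G_1)$ and $\Rep(G_2)$, and these are glued along it inside $\Rep(G_1\times_G G_2)$. In general, an \emph{amalgam} of two tensor functors $F_i:\cB\to\cC_i$ is a tensor category $\cE$ with tensor functors $G_i:\cC_i\to\cE$ such that
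\[
G_1\circ F_1\cong G_2\circ F_2 .
\]
An amalgam exists when all three categories have moderate growth, because super fiber functors exist and are unique up to isomorphism (see~\cite{Del02,CEO}). Pre-Tannakian categories of any growth have an amalgam over the category of vector spaces, namely their Deligne tensor product.

Our purpose is to show that there is no relative version of the Deligne tensor product. An amalgam can fail to exist when $\cB$ is semisimple and both functors are embeddings of tensor subcategories. The counterexample comes from interpolating rank and degree at the same time.

It is already known that arbitrary tensor functors can behave badly. Coulembier, Etingof, and Ostrik proved that tensor categories in characteristic zero do not form a filtered category~\cite[Theorem D]{CEO}, and Coulembier and Sherman found a simple commutative ind-algebra which is not absolutely flat~\cite{CS}. It is not hard to make two arbitrary functors conflict. One can turn a given object into an \'etale algebra while the other gives it an odd line as a subobject. We use this parity obstruction and claim no originality for it. The difficulty is that an embedding gives the objects of $\cB$ no new morphisms and no new subobjects. Our contribution is to produce a conflict in spite of this.

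\subsection{Main Results}\label{SS:Main-Results}

For $r,s\in\CC$, Theorem~\ref{T:construction} constructs a finitely generated pre-Tannakian category $\cT(r,s)$. It contains an object $V$ of dimension $r$ and a graded algebra $Y=\bigoplus_{a}Y_a$. The object $Y_a$ interpolates the space of sections of $\mathcal{O}(a)$ on a set of $s$ points in the projective space of hyperplanes in $V$. By Proposition~\ref{P:dense}, the restriction map
\[
\Sym^a V\longrightarrow Y_a
\]
is injective for every $a\geq0$. In this sense the $s$ points are Zariski dense. Theorem~\ref{T:embedding} shows that the tensor subcategory generated by $V$ is nevertheless $\Rep(GL_r)$ when $r\notin\Z$.

Our main result is Theorem~\ref{T:no-amalgam}. It gives two embeddings of $\Rep(GL_r)$ into finitely generated pre-Tannakian categories which have no amalgam. This holds even if the amalgam may have objects of infinite length and a larger field of scalars. Theorem~\ref{T:every-category} shows that the phenomenon reaches every category outside the scope of Deligne's theorem. If $\cC$ is pre-Tannakian and not of moderate growth, then there are pre-Tannakian categories $\cB\subset\cB'$ and a tensor functor $\cB\to\cC$ which does not extend to $\cB'$ after any enlargement of $\cC$.

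Section~\ref{S:Complex-Degree} treats $Y_a$ as a symmetric power of $V$ of complex degree $a$. Theorem~\ref{T:no-lines} shows that the splitting principle fails: $V$ does not acquire an invertible subobject under any tensor functor from $\cT(r,s)$ to a pre-Tannakian category. This is in contrast with the complex tensor powers of Etingof~\cite{Etingof} and Entova-Aizenbud~\cite{EA}, which have infinite length and are built from a distinguished vector. Finally, Proposition~\ref{P:Schur-Weyl} realizes a maximal parabolic subalgebra of $\bS(n,t)$ on objects of finite length in complex rank, and Theorem~\ref{T:no-go} gives an obstruction to doing the same for the whole algebra.

The passage from diagrams to an abelian category uses known methods. These are the triangular categories of Sam and Snowden~\cite{SS}, and the monoidal form, due to Flake and Gruber~\cite{FG}, of the Ringel duality of Brundan and Stroppel~\cite{BS}. A similar application appears in~\cite{FGH}. We include the argument because we need to keep track of a subcategory.

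\subsection{Future Directions}\label{SS:Future-Directions}

Coulembier, Etingof, and Ostrik conjecture that every pre-Tannakian category of superexponential growth is the source of a tensor functor which is not an embedding~\cite[Conjecture C]{CEO}. We do not settle this conjecture. Our results show that one cannot always find such a functor by choosing one on a subcategory and extending it. We also do not prove the converse of Theorem~\ref{T:every-category}, which would say that a super fiber functor on a tensor subcategory always extends after enlarging its target. It would be interesting to know if embeddings of $\Rep(\fS_t)$ always have an amalgam, and what happens in positive characteristic.

\section{Notation and Combinatorics}\label{S:Notation}

\subsection{Notation}\label{SS:Notation}

All categories and functors are $\CC$-linear. A \emph{tensor category} is an essentially small, abelian, rigid symmetric monoidal category in which $\End(\one)$ is a field. It is \emph{pre-Tannakian} if $\End(\one)=\CC$ and every object $X$ has finite length $\ell(X)$. It then has \emph{moderate growth} if $\ell(X^{\otimes n})$ is bounded by an exponential function of $n$ for each $X$.

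A \emph{tensor functor} is an exact symmetric monoidal functor. Such a functor is faithful. A \emph{tensor subcategory} is a full subcategory which contains $\one$ and is closed under direct sums, tensor products, duals, and subquotients. An \emph{embedding} is a tensor functor which is an equivalence onto a tensor subcategory. If $W$ and $W'$ are subobjects of an algebra, then $WW'$ denotes the image of $W\otimes W'$ under multiplication. We use the same notation for modules.

\subsection{Words and Diagrams}\label{SS:Diagrams}

Fix $r,s\in\CC$ and a finitely generated additive subgroup $\Gamma\subset\CC$ containing $\Z$. We take $\Gamma=\Z$ unless we say otherwise.

There are two \emph{light letters}, $V$ and $V^*$, of degrees $1$ and $-1$. For each $a\in\Gamma$ there is a \emph{heavy letter} $Y_a$ of degree $a$. We declare $V$ and $V^*$ to be dual to each other, and likewise $Y_a$ and $Y_{-a}$. A \emph{word} is a finite sequence of letters.

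Let $x$ and $y$ be words, called the source and the target. A \emph{point} is a position in $x$ or in $y$. The \emph{type} of a point of $x$ is its letter, and the type of a point of $y$ is the dual of its letter.

\begin{definition}\label{D:diagram}
A \emph{diagram} $x\to y$ is a set partition of the points in which every block has one of two forms.
\begin{itemize}
\item A \emph{string} consists of one point of type $V$ and one of type $V^*$.
\item A \emph{cluster} consists of at least one heavy point and any number of points of type $V$, called its \emph{legs}. The degrees of the types of its points are required to sum to zero.
\end{itemize}
A \emph{through string} is a string which meets both $x$ and $y$.
\end{definition}

Given diagrams $f:x\to y$ and $g:y\to z$, merge their blocks along $y$. A point of $y$ has dual types for $f$ and for $g$, and a point of type $V^*$ always lies on a string. Therefore a leg in $y$ is continued by a path of strings to a point of type $V$ in $x$ or $z$. In particular, \emph{two clusters can only be joined at a heavy point}.

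It follows that a component of the merged partition is a path of strings, a loop of strings, or a union of clusters with their legs extended. In the last case the degrees of the types of its points in $x$ and $z$ sum to zero. So if none of these points is heavy, then there are no such points. Thus the components which meet $x$ or $z$ define a diagram $x\to z$. Let $g\circ f$ be this diagram, multiplied by $r$ for each loop of strings and by $s$ for each other component contained in $y$.

As for the partition category, composition is associative. We obtain a category $\cA=\cA_\Gamma(r,s)$ whose objects are words and in which $\cA(x,y)$ has the diagrams $x\to y$ as a finite basis. It is symmetric monoidal under concatenation, and it is rigid, with evaluation and coevaluation given by blocks of size two. We have $\End(\one)=\CC$, $\dim V=r$, and $\dim Y_a=s$.

\begin{remark}
The words in $Y_0$ form the partition category, whose Karoubi envelope is $\Rep(\fS_s)$. The heavy words give a version for the torus $\Hom(\Gamma,\CC^\times)$ of the interpolated wreath products of Knop~\cite{Knop}. The legs link these categories to $\Rep(GL_r)$.
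\end{remark}

\subsection{Downward and Upward Diagrams}\label{SS:Down-Up}

A diagram is \emph{downward} if the following conditions hold:
\begin{itemize}
\item every string meets the source;
\item every cluster has a heavy point in the source;
\item every cluster meets the target either in a single heavy point, or in a possibly empty set of legs.
\end{itemize}
It is \emph{upward} if the same holds with source and target interchanged. Duality interchanges the two notions. The diagrams which are both upward and downward are the permutations of letters.

The \emph{height} of a word is the pair consisting of its number of heavy letters and its number of light letters. We order heights lexicographically. This is a well-ordering.

\begin{lemma}\label{L:downward}
Downward diagrams are closed under composition and concatenation. There are finitely many with a given source. A downward diagram which is not a permutation has a target of smaller height than its source.
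\end{lemma}

\begin{proof}
Closure under concatenation is clear. Let $d:x\to y$ and $d':y\to z$ be downward. Every block of $d$ meets $x$ and every block of $d'$ meets $y$. Hence every merged component meets $x$, and no scalars arise. A heavy point of $y$ is the only target point of its cluster in $d$. So a component containing a cluster has one of two forms. It may contain exactly one cluster of $d'$, in which case it meets $z$ in the same points as that cluster. Otherwise it is a single cluster of $d$ with its legs extended, and it meets $z$ only in legs. In both cases it has a heavy point in $x$. Thus $d'\circ d$ is downward.

Up to the order of its target, a downward diagram is determined by the partition of its source together with a choice, for each cluster, between the two alternatives in the definition. Indeed, the degree condition then determines the heavy letter or the number of legs. This proves finiteness.

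Distinct heavy points of the target lie in distinct clusters, so the target has no more heavy points than the source. If the numbers agree, then each cluster has one heavy point on each side and has no legs in the target. Every light point of the target is then on a through string. If the numbers of light points also agree, then the diagram is a permutation.
\end{proof}

Let $\cD$, $\cU$, and $\cM$ be the monoidal subcategories of $\cA$ spanned by the downward diagrams, the upward diagrams, and the permutations, respectively. Each $\cM(x,x)$ is the group algebra of a finite group, and so is semisimple.

\subsection{Two Factorizations}\label{SS:Factorizations}

The direct sums in the next two lemmas run over a set of representatives for words up to permutation.

\begin{lemma}\label{L:triangular}
Composition gives an isomorphism
\[
\bigoplus_y \cU(y,z)\otimes_{\cM(y,y)}\cD(x,y)\xrightarrow{\ \sim\ }\cA(x,z).
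\]
\end{lemma}

\begin{proof}
We show that every diagram $f:x\to z$ equals $u\circ d$, for a downward diagram $d:x\to y$ and an upward diagram $u:y\to z$ which are unique up to permuting $y$. Form $y$ from the following letters.
\begin{enumerate}
\item For each through string, take its source letter.
\item For each cluster with heavy points in both $x$ and $z$, take $Y_a$, where $a$ is the total degree of its part in $x$.
\item For each cluster whose heavy points all lie in $x$, take one $V^*$ for each of its legs in $z$.
\item For each cluster whose heavy points all lie in $z$, take one $V$ for each of its legs in $x$.
\end{enumerate}
Cutting $f$ at these letters gives $d$ and $u$.

Conversely, let $d$ be any downward diagram and $u$ any upward diagram composable with it. Each block of $d$ meets $x$ and each block of $u$ meets $z$, so $u\circ d$ is a diagram. A heavy point of $y$ joins a cluster of $d$ to a cluster of $u$, and neither has another point in $y$. This is case (2). A letter $V$ of $y$ lies on a through string of $d$. In $u$ it lies on a through string or is a leg, giving case (1) or (4). Dually, a letter $V^*$ gives case (1) or (3). So the points of $y$ correspond bijectively to the list above for $u\circ d$, and cutting at them returns $d$ and $u$.
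\end{proof}

\begin{example}
The diagram $VY_0V\to Y_3V^*$ with one block is the composite of the downward diagram $VY_0V\to Y_2$ and the upward diagram $Y_2\to Y_3V^*$, each of which has one block.
\end{example}

Call a downward diagram $x'y'\to z$ \emph{reduced} if the following hold for both $w=x'$ and $w=y'$:
\begin{itemize}
\item no string is contained in $w$;
\item a cluster with a heavy point in $w$ has no other point in $w$, and has a heavy point outside $w$.
\end{itemize}
Let $\cR(x',y';z)$ be the span of the reduced diagrams. The use of reduced diagrams follows~\cite{SS}.

\begin{lemma}\label{L:flat}
The map $e\otimes\alpha\otimes\beta\mapsto e\circ(\alpha\otimes\beta)$ is an isomorphism
\[
\bigoplus_{x',y'}\cR(x',y';z)\otimes_{\cM(x',x')\otimes\cM(y',y')}\bigl(\cD(x,x')\otimes\cD(y,y')\bigr)\xrightarrow{\ \sim\ }\cD(xy,z).
\]
\end{lemma}

\begin{proof}
Let $f:xy\to z$ be a downward diagram. Define $\alpha:x\to x'$ to have the following blocks.
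\begin{enumerate}
\item Each string of $f$ contained in $x$.
\item For each cluster $c$ of $f$ with a heavy point in $x$ and a heavy point outside $x$, a cluster joining $c\cap x$ to one heavy point of $x'$.
\item For each cluster $c$ of $f$ with all its heavy points in $x$, a cluster consisting of $c\cap x$ and one leg in $x'$ for each point of $c\setminus x$.
\item A through string at each remaining point of $x$.
\end{enumerate}
Define $\beta:y\to y'$ in the same way. Let $e$ join each new leg by a string to the point which it represents, and let its other blocks be those induced by $f$. Then $e$ is reduced and $f=e\circ(\alpha\otimes\beta)$.

Now let $\alpha$ and $\beta$ be any downward diagrams, let $e$ be reduced, and put $f=e\circ(\alpha\otimes\beta)$. We check that the recipe above returns $\alpha$. A string of $\alpha$ contained in $x$ is as in (1). A cluster of $\alpha$ with a heavy point in $x'$ is joined to a cluster of $e$ which has no other point in $x'$, and which has a heavy point in $y'$ or $z$. So it is as in (2). For any other cluster of $\alpha$, each leg in $x'$ is continued by a string of $e$, either to $z$ or to a through string of $\beta$. So it is as in (3). Finally, a through string of $\alpha$ is continued by a string of $e$ which leaves $x'$, or it ends at a cluster of $e$ with no heavy point in $x'$. The resulting block of $f$ has no heavy point in $x$ and is not a string contained in $x$. So it is as in (4).

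Thus $f$ determines $\alpha$ and $\beta$, together with a labelling of the points of $x'$ and $y'$ by clusters and points of $f$. These labels determine $e$. The triple $(e,\alpha,\beta)$ is therefore unique up to permuting $x'$ and $y'$.
\end{proof}

\section{Deligne's Category and Exceptional Collections}\label{S:Background}

We collect here the published results which will be used.

\subsection{The Category \texorpdfstring{$\Rep(GL_r)$}{Rep(GLr)}}\label{SS:Deligne}

The full subcategory $\OB_r\subset\cA$ on the light words is the oriented Brauer category, and $\Rep(GL_r)$ is its additive Karoubi envelope. An object $X$ of dimension $r$ in a pre-Tannakian category $\cC$ determines a symmetric monoidal functor
\[
F_X:\Rep(GL_r)\to\cC,\qquad V\mapsto X .
\]
If $r\notin\Z$, then $\Rep(GL_r)$ is a semisimple pre-Tannakian category. See~\cite[Section 10]{Del07}.

Call an object of a pre-Tannakian category \emph{large} if no Schur functor annihilates it. The next result is~\cite[Proposition 0.5]{Del02}.

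\begin{proposition}\label{P:large}
An object $X$ is large if and only if $\ell(X^{\otimes n})$ is not bounded by an exponential function of $n$. The objects which are not large are closed under tensor products, duals, subquotients, and extensions.
\end{proposition}

The following theorem is due to Entova-Aizenbud, Hinich, and Serganova~\cite{EHS} when $r\in\Z$. For other $r$ one takes $\mathcal{V}_r=\Rep(GL_r)$.

\begin{theorem}\label{T:EHS}
There is a tensor category $\mathcal{V}_r$ and a symmetric monoidal functor $\iota:\Rep(GL_r)\to\mathcal{V}_r$ with the following property. If $X$ is a large object of dimension $r$ in a pre-Tannakian category $\cC$, then $F_X$ is isomorphic to the composite of $\iota$ with a tensor functor $\mathcal{V}_r\to\cC$.
\end{theorem}

Tensor functors are exact and faithful, so we have the following consequence.

\begin{corollary}\label{C:independent}
Let $P$ be a bounded complex over $\Rep(GL_r)$ and let $i\in\Z$. The vanishing of $H^i(F_XP)$ is independent of the choice of the large object $X$ of dimension $r$.
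\end{corollary}

\subsection{Exceptional Collections}\label{SS:Exceptional}

For the next result, see~\cite[Section 2]{Bez}.

\begin{proposition}\label{P:exceptional}
Let $\cK$ be a triangulated category in which $\bigoplus_p\Hom(P,Q[p])$ is finite-dimensional for all $P$ and $Q$. Suppose that $\cK$ is generated by objects $\Delta_1,\dots,\Delta_N$, and that there are morphisms $\Delta_i\to\nabla_i$ such that:
\begin{enumerate}
\item the cone of $\Delta_i\to\nabla_i$ lies in the triangulated subcategory generated by $\Delta_1,\dots,\Delta_{i-1}$;
\item $\Hom(\Delta_i,\nabla_j[p])$ is $\CC$ if $i=j$ and $p=0$, and is zero otherwise.
\end{enumerate}
Then $\cK$ has a bounded t-structure in which $\cK^{\leq0}$ is the closure under extensions of the $\Delta_i[p]$ with $p\geq0$, and $\cK^{\geq0}$ is the closure under extensions of the $\nabla_i[p]$ with $p\leq0$. Every object of the heart has finite length. Its simple objects are the images of the morphisms $H^0(\Delta_i)\to H^0(\nabla_i)$.
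\end{proposition}

\section{The Category \texorpdfstring{$\cT(r,s)$}{T(r,s)}}\label{S:Construction}

\subsection{Standard and Costandard Complexes}\label{SS:Standard}

Enlarge each of $\cM$, $\cD$, $\cU$, $\OB_r$, and $\cA$ by adjoining finite direct sums and the images of the idempotents which lie in $\cM$. We keep the same names for the enlarged categories. Then $\cM$ is semisimple. Let $\Lambda$ be a set of representatives for its simple objects. Each $m\in\Lambda$ is a summand of a word which is unique up to permutation, and so $m$ has a height. The bounded homotopy category
\[
\cK=K^b(\cA)
\]
is triangulated and rigid symmetric monoidal, and its tensor product is triangulated in each variable.

A \emph{$\cD$-module} is a functor from $\cD$ to vector spaces. By Lemma~\ref{L:downward}, the downward diagrams which are not permutations span an ideal of $\cD$. Letting this ideal act by zero makes $S_m=\cM(m,-)$ a simple $\cD$-module. Every module of finite length is an iterated extension of the $S_m$, as one sees by filtering it by height.

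The projective module $\cD(m,-)$ has finite length, again by Lemma~\ref{L:downward}. The kernel of $\cD(m,-)\to S_m$ has composition factors $S_n$, where $n$ has smaller height than $m$ and $\cD(m,n)\neq0$. By induction on height and the horseshoe lemma, $S_m$ has a finite projective resolution. By the Yoneda lemma the resolution is $\cD(\Delta_m,-)$ for a bounded complex
\[
\Delta_m=(m\to P^1\to P^2\to\cdots)
\]
over $\cD$, with $m$ in degree zero. The words involved in $P^1,P^2,\dots$ have smaller height than $m$, and are targets of downward diagrams out of the word underlying $m$.

Set $\nabla_m=(\Delta_{m^*})^*$. This is a complex over $\cU$, and $\cU(-,\nabla_m)$ is a resolution of $\cM(-,m)$. There are evident chain maps $\Delta_m\to m\to\nabla_m$. We regard $\Delta_m$ and $\nabla_m$ as objects of $\cK$.

\begin{lemma}\label{L:standard}
Let $m,n\in\Lambda$.
\begin{enumerate}
\item $\Hom_\cK(\Delta_m,\nabla_n[p])$ is $\CC$ if $m=n$ and $p=0$, and is zero otherwise.
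\item The objects $m$ and $\Delta_m\otimes\Delta_n$ are iterated extensions in $\cK$ of objects $\Delta_l$ with $l\in\Lambda$.
\item The objects $m$ and $\nabla_m\otimes\nabla_n$ are iterated extensions in $\cK$ of objects $\nabla_l$ with $l\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism of Lemma~\ref{L:triangular} is natural for $\cD$ in the variable $x$ and for $\cU$ in the variable $z$. Hence the complex which computes $\Hom_\cK(\Delta_m,\nabla_n[p])$ is
\[
\bigoplus_y\cU(y,\nabla_n)\otimes_{\cM(y,y)}\cD(\Delta_m,y).
\]
Since $\cM(y,y)$ is semisimple, its cohomology is $\bigoplus_y\cM(y,n)\otimes_{\cM(y,y)}\cM(m,y)=\cM(m,n)$, placed in degree zero. This proves (1).

The assignment $P\mapsto\cD(P,-)$ is a fully faithful contravariant triangulated functor from $K^b(\cD)$ to the derived category of $\cD$-modules, and it sends $\Delta_l$ to $S_l$. So if $\cD(P,-)$ has cohomology only in degree zero, then $P$ is an iterated extension of the $\Delta_l$. This applies to $P=m$. The isomorphism of Lemma~\ref{L:flat} is natural for $\cD$ in the variables $x$ and $y$. The argument used for (1) then shows that $\cD(\Delta_m\otimes\Delta_n,z)$ has cohomology only in degree zero for every word $z$. This proves (2), and (3) follows by duality.
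\end{proof}

\subsection{The Heart}\label{SS:Heart}

Call a set $I$ of words \emph{closed} if $y\in I$ whenever $x\in I$ and there is a downward diagram $x\to y$ or an upward diagram $y\to x$. By Lemma~\ref{L:downward}, its dual, and induction on height, every finite set of words lies in a finite closed set. Let $\cK_I\subset\cK$ be the triangulated subcategory generated by those $m\in\Lambda$ whose words lie in $I$.

\begin{theorem}\label{T:construction}
There is a bounded t-structure on $\cK$ whose heart $\cT=\cT_\Gamma(r,s)$ has the following properties.
\begin{enumerate}
\item $\cT$ is a finitely generated pre-Tannakian category which contains $\cA$ as a full symmetric monoidal subcategory.
\item The cohomology of $P\in\cK$ for the t-structure is naturally isomorphic to the cohomology of $P$ regarded as a complex over $\cT$.
\item If $I$ is closed, then $\cT\cap\cK_I$ is closed under subquotients in $\cT$.
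\item $\Sym^aV$ is simple for every integer $a\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be finite and closed. List the elements of $\Lambda$ whose words lie in $I$ so that their heights weakly increase. For each of them, $\Delta_m$ and $\nabla_m$ lie in $\cK_I$ and differ from $m$ only by terms of smaller height. By induction, an initial segment of the list generates the same triangulated subcategory as the corresponding $\Delta_m$. Together with Lemma~\ref{L:standard}(1), this verifies the hypotheses of Proposition~\ref{P:exceptional} for $\cK_I$.

For finite closed sets $I\subset J$, the inclusion $\cK_I\subset\cK_J$ is t-exact and preserves the simple objects of the heart. This is immediate from the descriptions in Proposition~\ref{P:exceptional}. As $\cK_I$ is closed under extensions, its heart consists of all objects in the heart of $\cK_J$ whose composition factors lie in $\cK_I$. Taking the union over $I$ gives a bounded t-structure on $\cK$. Its heart $\cT$ has objects of finite length and satisfies (3).

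By Lemma~\ref{L:standard}, both $\cK^{\leq0}$ and $\cK^{\geq0}$ contain $\cA$ and are closed under tensor products. Duality interchanges them. So $\cT$ contains $\cA$ and is closed under tensor products and duals. Since $\End(\one)=\CC$, it is pre-Tannakian.

The terms of a complex $P\in\cK$ lie in the heart. Therefore the spectral sequence of the stupid filtration of $P$, for the cohomology functor of the t-structure, has a single nonzero row. That row is the complex $P$, which proves (2). In particular, every object of $\cT$ is a subquotient of an object of $\cA$. The diagrams $Y_{a+b}\to Y_aY_b\to Y_{a+b}$ with one block compose to the identity. Hence $\cT$ is generated by $V$ and the $Y_a$ with $a$ in a finite generating set of $\Gamma$. This completes the proof of (1).

Finally, the word $V^{\otimes a}$ forms a closed set by itself. So $\Delta_m=m=\nabla_m$ for $m=\Sym^aV$, and $m$ is simple by Proposition~\ref{P:exceptional}.
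\end{proof}

\subsection{A Dense Set of Points}\label{SS:Dense}

The diagrams $Y_aY_b\to Y_{a+b}$ and $\one\to Y_0$ with one block make $Y=\bigoplus_{a\in\Gamma}Y_a$ a commutative graded algebra. The diagram $V\to Y_1$ with one block extends to a homomorphism of graded algebras $\Sym V\to Y$. Recall that an algebra is \emph{separable} if its multiplication has a section which is a map of bimodules.

\begin{proposition}\label{P:dense}
The following hold in $\cT$ for all $a,b\in\Gamma$ and all integers $n\geq0$.
\begin{enumerate}
\item The algebra $Y_0$ is separable, and the multiplication $Y_a\otimes Y_b\to Y_{a+b}$ is surjective.
\item The map $\Sym^nV\to Y_n$ is injective. So is the map $\Sym^nV\to Y_a^*\otimes Y_{a+n}$ given by the action on $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
The diagram $Y_{a+b}\to Y_aY_b$ with one block is a section of multiplication. For $a=b=0$ it is a map of bimodules, because both sides of each required identity are the diagram with one block. This proves (1). Each map in (2) is induced by a single diagram which is invariant under permuting $V^{\otimes n}$. So it is nonzero, and its source is simple.
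\end{proof}

\subsection{The Subcategory Generated by \texorpdfstring{$V$}{V}}\label{SS:Subcategory}

Let $\Gamma=\Z$. Diagrams preserve the total degree of a word, so $\cT(r,s)$ is graded by $\Z$. Set $\cT^+(r,s)=\cT(r,s)$. Let $\cT^-(r,s)$ be the monoidal category $\cT(-r,s)$, with the symmetry between objects of degrees $a$ and $b$ multiplied by $(-1)^{ab}$.

Both are finitely generated pre-Tannakian categories in which $\dim V=r$. In both, $Y$ is an associative graded algebra satisfying Proposition~\ref{P:dense}(1), and $V\to Y_1$ is injective. In $\cT^-(r,s)$ the algebra $Y$ is \emph{skew commutative}: composing the multiplication on $Y_a\otimes Y_b$ with the symmetry introduces the sign $(-1)^{ab}$.

Let $\cB_r\subset K^b(\OB_r)$ be the full subcategory of complexes $P$ such that $H^i(F_XP)=0$ for all $i\neq0$ and all large objects $X$ of dimension $r$. It is closed under tensor products and duals.

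\begin{theorem}\label{T:embedding}
Let $r,s\in\CC$.
\begin{enumerate}
\item The category $\cB_r$ is pre-Tannakian. If $r\notin\Z$, then it is equivalent to $\Rep(GL_r)$.
\item If $X$ is a large object of dimension $r$ in a pre-Tannakian category $\cC$, then
\[
\overline{F}_X=H^0\circ F_X:\cB_r\to\cC
\]
is a tensor functor which sends $V$ to $X$.
\item If $X$ is $V$ or $V^*$ in $\cT^\pm(r,s)$, then $X$ is large and $\overline{F}_X$ is an embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $I$ of light words is closed, because every cluster of a downward diagram has a heavy point in the source, and dually. By Theorem~\ref{T:construction}(3), $\cT^\pm\cap\cK_I$ is a tensor subcategory of $\cT^\pm=\cT^\pm(r,s)$.

Let $X$ be as in (3). Up to signs, $F_X$ carries the diagrams of $\OB_r$ bijectively to the diagrams between light words, and carries permutations to permutations. In particular $F_X$ is faithful, so $X$ is large. Moreover $F_X$ induces a triangulated equivalence $K^b(\OB_r)\to\cK_I$. By Corollary~\ref{C:independent} and Theorem~\ref{T:construction}(2), this equivalence takes $\cB_r$ onto $\cT^\pm\cap\cK_I$, and its restriction to $\cB_r$ is isomorphic to $\overline{F}_X$. Thus $\cB_r$ is the heart of a t-structure on $K^b(\OB_r)$ and is pre-Tannakian.

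Now let $X$ be as in (2). A short exact sequence in $\cB_r$ extends to a distinguished triangle in $K^b(\OB_r)$, and $F_X$ sends this to a distinguished triangle in $D^b(\cC)$. Hence $\overline{F}_X$ is exact. It is symmetric monoidal by the K\"unneth formula. This proves (2) and (3).

If $r\notin\Z$, then $F_V:\Rep(GL_r)\to\cT^+\cap\cK_I$ is fully faithful, and it is exact because its source is semisimple. Its essential image therefore contains the cohomology of every bounded complex over $\OB_r$. By Theorem~\ref{T:construction}(2), it is an equivalence.
\end{proof}

\section{The Failure of Amalgamation}\label{S:Amalgamation}

\subsection{A Parity Obstruction}\label{SS:Parity}

The following lemma says that a line bundle on a finite \'etale scheme has no nilpotent sections.

\begin{lemma}\label{L:reduced}
Let $Z=\bigoplus_{a\in\Z}Z_a$ be a commutative or skew commutative graded algebra whose components lie in a tensor category. Suppose that $Z_0$ is separable and $Z_{-1}Z_1=Z_0$. If $W\subset Z_1$ satisfies $WW=0$, then $W=0$. In particular, if $Z$ is skew commutative, then $\Hom(\one,Z_1)=0$.
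\end{lemma}

\begin{proof}
The product $J=WZ_{-1}$ is an ideal of $Z_0$. Products of homogeneous subobjects do not depend on their order, so $J^2=WWZ_{-1}Z_{-1}=0$. Put $N=Z_0/J$. By separability, $N$ is a direct summand of the free module $Z_0\otimes N$, and so $-\otimes_{Z_0}N$ is exact. Hence the map
\[
J/J^2=J\otimes_{Z_0}N\longrightarrow Z_0\otimes_{Z_0}N=N
\]
is injective. It is also zero. Therefore $J=J^2=0$, and $W=WZ_0=JZ_1=0$.

If $Z$ is skew commutative, then the square of a morphism $\one\to Z_1$ equals its own negative. Its image $W$ therefore satisfies $WW=0$.
\end{proof}

\subsection{Two Embeddings with No Amalgam}\label{SS:No-Amalgam}

\begin{theorem}\label{T:no-amalgam}
Let $r,s,s'\in\CC$. The embeddings
\[
\cT^+(r,s)\xleftarrow{\ \overline{F}_V\ }\cB_r\xrightarrow{\ \overline{F}_{V^*}\ }\cT^-(r,s')
\]
have no amalgam. In particular, for $r\notin\Z$ the semisimple category $\Rep(GL_r)$ has two embeddings into finitely generated pre-Tannakian categories which cannot be amalgamated in any tensor category.
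\end{theorem}

\begin{proof}
The functors are embeddings by Theorem~\ref{T:embedding}. Suppose that $G_+:\cT^+(r,s)\to\cE$ and $G_-:\cT^-(r,s')\to\cE$ form an amalgam. Put $X=G_+(V)$, which is nonzero. Then $G_-(V^*)\cong X$, and so $G_-(V)\cong X^*$. Define
\[
Z_a=G_+(Y_a)\otimes G_-(Y_a)\qquad(a\in\Z).
\]
Componentwise multiplication makes $Z$ a skew commutative graded algebra, since the first factor is commutative and the second is skew commutative. By Proposition~\ref{P:dense}(1), $Z_0$ is separable and $Z_{-1}Z_1=Z_0$.

The functors $G_\pm$ and the tensor product of $\cE$ are exact. So the two injections $V\to Y_1$ give an injection $X\otimes X^*\to Z_1$. Its composite with the coevaluation of $X$ is a nonzero morphism $\one\to Z_1$. This contradicts Lemma~\ref{L:reduced}.
\end{proof}

\subsection{Categories of Superexponential Growth}\label{SS:Every}

\begin{theorem}\label{T:every-category}
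Let $\cC$ be a pre-Tannakian category which does not have moderate growth. There is a finitely generated pre-Tannakian category $\cB'$, a tensor subcategory $\cB\subset\cB'$, and a tensor functor $F:\cB\to\cC$ with the following property. If $H:\cC\to\cE$ is any tensor functor to any tensor category, then $H\circ F$ is not isomorphic to the restriction of a tensor functor $\cB'\to\cE$.
\end{theorem}

\begin{proof}
By Proposition~\ref{P:large}, $\cC$ has a large object $X_0$, and $X=X_0\oplus\one$ is also large. Let $r=\dim X$, choose any $s$, and set $\cB'=\cT^-(r,s)$. By Theorem~\ref{T:embedding}, $\overline{F}_V$ identifies $\cB_r$ with a tensor subcategory $\cB\subset\cB'$, and $F=\overline{F}_X$ is a tensor functor $\cB\to\cC$.

Suppose that $G:\cB'\to\cE$ restricts to $H\circ F$. Then $G(Y_1)$ contains $G(V)\cong H(X_0)\oplus\one$. This contradicts Lemma~\ref{L:reduced} for the skew commutative algebra $G(Y)$.
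\end{proof}

\section{Symmetric Powers of Complex Degree and \texorpdfstring{$\bS(n,t)$}{S(n,t)}}\label{S:Complex-Degree}

The objects $Y_a$, for $a$ in a coset of $\Z$, form a graded module over $\Sym V$ which is unbounded in both directions and has components of finite length. We now examine what such modules allow and what they exclude.

\subsection{Unbounded Modules}\label{SS:Unbounded}

Let $R=\bigoplus_{n\geq0}R_n$ be a commutative graded algebra and let $M=\bigoplus_{k\in\Z}M_k$ be a graded $R$-module, with all components in a pre-Tannakian category. Call $M$ \emph{degreewise faithful} if the map $R_n\to M_k^*\otimes M_{k+n}$ is injective for all $n$ and $k$.

\begin{lemma}\label{L:Fitting}
Suppose that $M$ is degreewise faithful, and that there is a morphism $\omega:\one\to R_1$ for which multiplication by $\omega$ is injective on $R$. Then the lengths $\ell(R_n)$ are bounded.
\end{lemma}

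\begin{proof}
The proof is a version of Fitting's lemma. Set
\[
I_k=\bigcap_{j\geq0}\omega^jM_{k-j},\qquad K_k=\bigcup_{j\geq0}\ker\bigl(\omega^j:M_k\to M_{k+j}\bigr).
\]
Both chains stabilize, since $M_k$ has finite length. As $R$ is commutative, $I$ and $K$ are graded submodules of $M$. We have $\omega I_k=I_{k+1}$, and $K_k$ is the preimage of $K_{k+1}$ under $\omega$. So if $S=I/(I\cap K)$, then $\omega:S_k\to S_{k+1}$ is an isomorphism for all $k$.

Fix $n$ and let $J$ be the kernel of $R_n\to S_0^*\otimes S_n$. Then $JI_0\subset K_n$. Choose $j$ so that $I_0=\omega^jM_{-j}$ and $\omega^jK_n=0$. The subobject $\omega^{2j}J$ of $R_{n+2j}$ then annihilates $M_{-j}$. Hence $\omega^{2j}J=0$, and so $J=0$. It follows that $\ell(R_n)\leq\ell(S_0^*\otimes S_0)$ for all $n$.
\end{proof}

\subsection{The Splitting Principle}\label{SS:Splitting}

The functor $\Rep(GL_r)\to\Rep(GL_{r-1})$ splits a line off $V$. This is no longer possible in $\cT(r,s)$.

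\begin{theorem}\label{T:no-lines}
Let $G:\cT(r,s)\to\cE$ be a tensor functor to a pre-Tannakian category. Then $G(V)$ has no invertible subobject.
\end{theorem}

\begin{proof}
Suppose that $L\subset G(V)$ is invertible. The symmetry acts on $L\otimes L$ by $1$ or $-1$. In the second case $LL=0$ in the commutative algebra $G(Y)$, contrary to Lemma~\ref{L:reduced}.

In the first case $\bigoplus_{k\in\Z}L^{-k}$ is a commutative algebra. Set
\[
R=\Sym\bigl(G(V)\otimes L^{-1}\bigr),\qquad M_k=G(Y_k)\otimes L^{-k}.
\]
Then $M$ is a degreewise faithful $R$-module by Proposition~\ref{P:dense}(2). The inclusion of $L$ gives an injection $\omega:\one\to R_1$. Let $Q$ be its cokernel. Because the characteristic is zero, there are exact sequences
\[
0\to R_{n-1}\xrightarrow{\ \omega\ }R_n\to\Sym^nQ\to0 .
\]
The object $G(V)$ is large, so $Q$ is large by Proposition~\ref{P:large}. Hence $\Sym^nQ\neq0$ and $\ell(R_n)\geq n+1$ for all $n$. This contradicts Lemma~\ref{L:Fitting}.
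\end{proof}

\subsection{Schur--Weyl Duality in Two Variables}\label{SS:Schur-Weyl}

We recall the algebra of~\cite{DK}. Fix $n\in\N$ and $t\in\CC$. Let $\Lambda(n)_t$ be the set of tuples $\beta=(\beta_1,\dots,\beta_n)$ with sum $t$ and with $\beta_2,\dots,\beta_n\in\Z_{\geq0}$. Let $\cX^\beta$ be the $\fS_\infty$-set of ordered set partitions $(B_1,\dots,B_n)$ of $\N$ with $|B_i|=\beta_i$ for $i\geq2$. Then
\[
\bS(n,t)=\bigoplus_{\beta,\delta\in\Lambda(n)_t}\Hom_{\Perm(\fS_\infty;\mu_t)}(\cX^\beta,\cX^\delta).
\]
A morphism here is an invariant function on $\cX^\delta\times\cX^\beta$. Composition is convolution with respect to the measure $\mu_t$ of~\cite{HS}, which gives a finite set its cardinality. There is a basis of indicator functions $\xi_q$ of orbits. The orbit of $(D,B)$ is recorded by the numbers $q_{i,j}=|D_i\cap B_j|$ for $(i,j)\neq(1,1)$. Let $\bS^{\mathfrak p}(n,t)$ be the span of the $\xi_q$ with $q_{i,1}=0$ for all $i\geq2$.

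Take $\Gamma=\Z+\Z t$. For $\beta\in\Lambda(n)_t$, define the object
\[
S^\beta=Y_{\beta_1}\otimes\Sym^{\beta_2}V\otimes\dots\otimes\Sym^{\beta_n}V
\]
of $\cT_\Gamma(r,s)$.

\begin{proposition}\label{P:Schur-Weyl}
Let $r,s\in\CC$ and $t\notin\Z$. Then $\bS^{\mathfrak p}(n,t)$ is a subalgebra of $\bS(n,t)$, and there is an isomorphism of algebras
\[
\bigoplus_{\beta,\delta\in\Lambda(n)_t}\Hom_{\cT_\Gamma(r,s)}(S^\beta,S^\delta)\cong\bS^{\mathfrak p}(n,t).
\]
\end{proposition}

\begin{proof}
For $b\geq0$ put $w_b=Y_{t-b}V^{\otimes b}$ and $[b]=\{1,\dots,b\}$. As $t\notin\Z$, the two heavy points of a diagram $w_b\to w_c$ lie in the same cluster. The light points of the target lie on through strings, and the remaining light points are legs. So these diagrams correspond to injections $\iota:[c]\to[b]$, compatibly with composition.

Let $\Omega_b$ be the $\fS_\infty$-set of injections $[b]\to\N$. Send $w_b$ to $\Omega_b$, and send $\iota$ to the indicator function of the graph of $\iota^*:\Omega_b\to\Omega_c$. This is a faithful functor to $\Perm(\fS_\infty;\mu_t)$, since distinct injections give distinct orbits.

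Let $b=t-\beta_1$ and $H_\beta=\fS_{\beta_2}\times\dots\times\fS_{\beta_n}\subset\fS_b$. The object $S^\beta$ is the image of the averaging idempotent of $H_\beta$ on $w_b$. Let $p_\beta$ be the graph of the quotient map $\Omega_b\to\Omega_b/H_\beta=\cX^\beta$, and let $p_\beta^\top$ be its transpose. Then $p_\beta p_\beta^\top=|H_\beta|$ and $p_\beta^\top p_\beta=\sum_{h\in H_\beta}h$. So $\cX^\beta$ is the image of the same idempotent on $\Omega_b$. We obtain an injective homomorphism from the left hand side into $\bS(n,t)$.

Its image is spanned by the elements $p_\delta\circ\iota^*\circ p_\beta^\top$. Each is a positive multiple of a single $\xi_q$. The orbits which occur are exactly those of pairs $(D,B)$ with $D_2\cup\dots\cup D_n\subset B_2\cup\dots\cup B_n$, which is the condition defining $\bS^{\mathfrak p}(n,t)$.
\end{proof}

To realize all of $\bS(n,t)$ in complex rank, one would also need to move a copy of $V$ out of the first tensor factor. For ordinary symmetric powers this is done by differentiation, subject to Euler's identity. In $\bS(2,a)$, Euler's identity is the relation $e_1f_11_{(a,0)}=a1_{(a,0)}$ between the Chevalley generators of~\cite[Section 8]{DK}. Our last result shows that symmetric powers of finite length cannot have this structure in every degree in $t+\Z$.

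\begin{theorem}\label{T:no-go}
Let $r,t\notin\Z$, and let $\cE$ be a pre-Tannakian category containing $\Rep(GL_r)$ as a tensor subcategory. There is no family of nonzero objects $N_a\in\cE$, $a\in t+\Z$, with all of the following:
\begin{enumerate}
\item maps $\mu_a:V\otimes N_{a-1}\to N_a$ which make $\bigoplus_aN_a$ a module over $\Sym V$;
\item maps $\partial_a:N_a\to V\otimes N_{a-1}$ whose adjoints make $\bigoplus_aN_a$ a module over $\Sym V^*$;
\item the identity $\mu_a\circ\partial_a=a\cdot\mathrm{id}$ for every $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that such a family exists. By (3), the composite of $n$ maps $\partial$ followed by $n$ maps $\mu$,
\[
N_a\to V^{\otimes n}\otimes N_{a-n}\to N_a,
\]
is the nonzero scalar $a(a-1)\cdots(a-n+1)$. So $\Sym^nV$ and $\Sym^nV^*$ act nontrivially on every $N_a$. They are simple in $\cE$, so both actions are degreewise faithful. Set
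\[
R_n=\Sym^nV\otimes\Sym^nV^*,\qquad M_k=N_{t+k}\otimes N_{t-k}.
\]
A tensor product of injections is injective, so $M$ is a degreewise faithful $R$-module. Let $\omega:\one\to R_1$ be the coevaluation.

In $\Rep(GL_r)$, the space $\Hom(R_m,R_n)$ has a basis $\theta_j^{m,n}$ for $0\leq j\leq\min(m,n)$. Here $\theta_j^{m,n}$ is the average of all diagrams having $j$ through strings with letter $V$ and $j$ with letter $V^*$. Thus $\dim\End(R_n)=n+1$, and so $\ell(R_n)$ is unbounded. Also $\omega\circ\theta_j^{n,n}=\theta_j^{n,n+1}$, so composition with $\omega$ is injective on $\End(R_n)$. Since $\Rep(GL_r)$ is semisimple, $\omega:R_n\to R_{n+1}$ is injective. This contradicts Lemma~\ref{L:Fitting}.
\end{proof}

\end{document}
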